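\documentclass{article}
\usepackage{latexsym,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Remark}{Remark}

\begin{document}

\title{A short construction of slowly rotating axisymmetric solutions of the Einstein-Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
T. Makino constructed stationary axisymmetric solutions of the Einstein-Euler equations, on arbitrarily large bounded domains, near slowly and uniformly rotating Newtonian gaseous stars. We give a short proof of his theorem with the same estimates. The conformal factor of the meridian plane, which obeys an overdetermined system, is eliminated by a closed formula containing only first derivatives of the other potentials. Three Poisson equations remain, and one application of the implicit function theorem in $C^1$ solves them. A single identity in complex notation then yields all of Einstein's equations.
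\end{abstract}

\section{Introduction}

This article concerns Einstein's equations with a perfect fluid as the source,
\begin{equation}\label{EE}
R_{\mu\nu}-\frac12g_{\mu\nu}R=\frac{8\pi\mathsf G}{\mathsf c^4}T_{\mu\nu},\qquad
T^{\mu\nu}=(\mathsf c^2\rho+P)U^\mu U^\nu-Pg^{\mu\nu}.
\end{equation}
The constants $\mathsf G$ and $\mathsf c$ are the constant of gravitation and the speed of light. The equation of state is that of \cite{M}:\\

{\bf (A): The pressure is a smooth function of $\rho>0$, with $P>0$ and $0<dP/d\rho<\mathsf c^2$, of the form
$$P=\mathsf A\rho^\gamma\big(1+\Lambda(\mathsf A\rho^{\gamma-1}/\mathsf c^2)\big),\qquad \mathsf A>0,\quad \frac65<\gamma<2,$$
where $\Lambda\in C^\infty(\mathbb R)$ and $\Lambda(0)=0$.}\\

\noindent The analyticity of $\Lambda$ at $0$, also assumed in \cite{M}, will not be needed.

The first existence theorem for rotating relativistic stars is due to U. Heilig \cite{H}, who used Ehlers' frame theory and weighted Sobolev spaces. H. Andr\'easson, M. Kunze and G. Rein \cite{AKR1}, \cite{AKR2} treated collisionless matter in coordinates adapted to the symmetry. T. Makino \cite{M} constructed gaseous stars in such coordinates on a bounded domain, with post-Newtonian estimates, and later on the whole space \cite{M2}. Our purpose is to simplify the proof of the main theorem of \cite{M}.\\

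We first describe the Newtonian stars. Put $\beta=1/(\gamma-1)\in(1,5)$ and $s_+=\max(s,0)$. Let $(\varpi,\phi,z)$ be cylindrical coordinates, $r=\sqrt{\varpi^2+z^2}$ and $\zeta=z/r$. The Lane-Emden function $\theta(r)$ is the regular solution of
$$(r^2\theta')'=-r^2\theta_+^\beta,\qquad\theta(0)=1.$$
It is strictly decreasing, and it has a finite zero $\xi_1$ because $\beta<5$ \cite[Chapter IV]{C}. Fix any $\Xi_0\geq2\xi_1$. For small $\mathsf b\geq0$, the distorted Lane-Emden function $\Theta$ of J. Jang and T. Makino \cite{JM1}, \cite{JM2} is the unique axially and equatorially symmetric solution, uniformly close to $\theta$ on $r\leq\Xi_0$, of
\begin{equation}\label{IE}
\Theta=1+\frac{\mathsf b}4\varpi^2+\mathcal K^{(3)}\Theta_+^\beta-(\mathcal K^{(3)}\Theta_+^\beta)(O).
\end{equation}
Here $\mathcal K^{(3)}$ is convolution with $1/(4\pi r)$. The set $\{\Theta>0\}$ has the form $\{r<\Xi_1(\zeta)\}$. The existence of $\Theta$ and $\Xi_1$ will be recovered in the course of our proof.

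Given a central density $\rho_{\mathsf O}>0$ and an angular velocity $\Omega$, put
$$u_{\mathsf O}=\frac{\mathsf A\gamma}{\gamma-1}\rho_{\mathsf O}^{\gamma-1},\qquad
\mathsf a^2=\frac{u_{\mathsf O}}{4\pi\mathsf G\rho_{\mathsf O}},\qquad
\mathsf b=\frac{\Omega^2}{2\pi\mathsf G\rho_{\mathsf O}},\qquad
\lambda=\frac{u_{\mathsf O}}{\mathsf c^2}.$$
The enthalpy and the gravitational potential of the Newtonian star are
$$u_{\mathsf N}=u_{\mathsf O}\Theta(\cdot/\mathsf a),\qquad
\Phi_{\mathsf N}=-u_{\mathsf O}(\mathcal K^{(3)}\Theta_+^\beta)(\cdot/\mathsf a).$$

For the relativistic star we put $\phi'=\phi-\Omega t$ and seek
\begin{gather}
ds^2=e^{2F'}(\mathsf cdt+A'd\phi')^2-e^{-2F'}\big[e^{2K'}(d\varpi^2+dz^2)+\Pi^2(d\phi')^2\big],\label{metric}\\
U^\mu\frac{\partial}{\partial x^\mu}=\frac1{\mathsf ce^{F'}}\Big(\frac\partial{\partial t}+\Omega\frac\partial{\partial\phi}\Big),\label{vel}
\end{gather}
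where $F',A',K',\Pi$ and $\rho$ are functions of $(\varpi,z)$. We fix $0<\alpha<\min(\beta-1,1)$.

\begin{Theorem}[Makino \cite{M}]\label{Main}
Assume {\bf (A)}. There are $\varepsilon_0,\delta>0$ with the following property. If $\mathsf b\leq\varepsilon_0$, $\lambda\leq\delta$ and $2\mathsf a\xi_1<R\leq\mathsf a\Xi_0$, then \eqref{EE} has an equatorially symmetric solution of the form \eqref{metric}, \eqref{vel} on $\mathfrak D=\{r<R\}$ such that
\begin{equation}\label{est}
\begin{gathered}
F'=-\frac{\Omega^2}{2\mathsf c^2}\varpi^2+\frac{\Phi_{\mathsf N}}{\mathsf c^2}+O(\lambda^2),\qquad
K'=-\frac{\Omega^2}{2\mathsf c^2}\varpi^2+O(\lambda^2),\\
A'=-\frac\Omega{\mathsf c}\varpi^2\big(1+O(\lambda)\big),\qquad
\Pi=\varpi\big(1+O(\lambda^2)\big),\\
u=u_{\mathsf N}+O(u_{\mathsf O}\lambda),\qquad u(O)=u_{\mathsf O},
\end{gathered}
\end{equation}
and
\begin{equation}\label{rho}
\rho=\Big(\frac{\gamma-1}{\mathsf A\gamma}\Big)^\beta u_+^\beta\big(1+O(u/\mathsf c^2)\big).
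\end{equation}
Moreover $\{\rho>0\}=\{r<R(\zeta)\}$ with a continuous function
\begin{equation}\label{rad}
R(\zeta)=\mathsf a\big(\Xi_1(\zeta)+O(\lambda)\big).
\end{equation}
The errors in \eqref{est} are measured in the $C^{2,\alpha}$-norm with respect to $(\varpi,z)/\mathsf a$. The metric is of class $C^2$, the axis included. All constants depend only on $\gamma,\Lambda,\Xi_0,\alpha$.
\end{Theorem}

In \cite{M} the error in \eqref{rad} is written $O(u_{\mathsf O}^2/\mathsf c^2)$. For a fixed Newtonian star this is the same assertion. We use the dimensionless form so that the constant is independent of $u_{\mathsf O}$.\\

The difficulty of the problem lies in $K'$. Its gradient is prescribed by two equations which contain second derivatives of $\Pi$, and whose compatibility depends on $K'$ itself when $P\neq0$. In \cite{M} this leads to a long consistency computation and to two nested contraction arguments, the inner one in a combination of two norms. In \cite{AKR2} the corresponding function is a fourth unknown, and the others lie in weighted $C^{2,\alpha}$ and $C^{3,\alpha}$ spaces. We make three changes.
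\begin{enumerate}
\item We replace $K'$ by $m=e^{-2K'}|\nabla\Pi|^2$. It obeys a \emph{linear} ordinary differential equation free of second derivatives, so $K'$ is given by a formula.
\item We replace $A'$ by its twist potential. This removes the Poisson equation in $\mathbb R^5$ and its singular source $\varpi^{-1}\partial_\varpi F'$. After these two changes the problem can be solved in $C^1$.
\item We obtain the consistency and the remaining field equations together from the one identity \eqref{Bianchi}.
\end{enumerate}

Several ingredients are borrowed. The twist potential is classical \cite{E}, \cite{G}, and $m$ is an analogue of the Misner-Sharp mass \cite{MS} and of Thorne's C-energy \cite{T}. Perturbation from a spherical Newtonian star goes back to L. Lichtenstein \cite{L}, and is used with $1/\mathsf c^2$ as a second parameter in \cite{H}, \cite{AKR1}, \cite{AKR2}. The Poisson equation in $\mathbb R^4$ for $\Pi/\varpi$ appears in \cite{AKR2} and \cite{M}. So does the plan of integrating only the $\varpi$-equation for $K'$ and recovering the other afterwards. From the literature we quote only standard curvature formulas, classical potential theory and the finiteness of $\xi_1$.

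In \S2 we reduce \eqref{EE} to three elliptic equations, and in \S3 we rescale them. The linear theory is in \S4, the construction in \S5, and the shape of the star in \S6. Some comments are added in \S7.

\section{Basic equations}

From now on we drop the primes, so that $U=e^{-F}\partial/\partial x^0$ with $x^0=\mathsf ct$. The symbols $\nabla,\triangle$ refer to the flat $(\varpi,z)$-plane, and the subscripts $\varpi,z$ denote derivatives. All functions are defined on a disk $D$ centered at the origin of this plane.

We regard $\rho$ and $P$ as functions of the enthalpy $u=\int_0^\rho dP/(\rho+P/\mathsf c^2)$, extended by $0$ for $u\leq0$. They are of class $C^1$; see \eqref{eos}. The Euler equations reduce to $dP+(\mathsf c^2\rho+P)dF=0$, and we satisfy them by taking
\begin{equation}\label{Euler}
F+u/\mathsf c^2=\mbox{Const.}
\end{equation}
Put
$$M=\frac{4\pi\mathsf G}{\mathsf c^4}(\mathsf c^2\rho+3P)e^{-2F},\qquad W=\frac{16\pi\mathsf G}{\mathsf c^4}Pe^{-2F}.$$
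Then \eqref{Euler} gives
\begin{equation}\label{dW}
dW=-4M\,dF.
\end{equation}

We use the standard form of the Ricci tensor of a stationary metric
$$g=e^{2F}(dx^0+\mathcal A)^2-e^{-2F}h;$$
see \cite[Appendix]{G} or \cite[\S2.1]{BS}. With $\tau=e^{4F}*_hd\mathcal A$ and $H=\triangle_hF+\frac12e^{-4F}|\tau|_h^2$, one has
\begin{gather*}
\mathrm{Ric}_g(U,U)=e^{2F}H,\\
\mathrm{Ric}_g|_{U^\perp}=\mathrm{Ric}_h-2dF\otimes dF-\tfrac12e^{-4F}\tau\otimes\tau+Hh,
\end{gather*}
and the mixed components vanish if and only if $d\tau=0$. Equation \eqref{EE} asks that these three parts be $e^{2F}M$, $(M-W)h$ and $0$. Hence it is equivalent to
\begin{equation}\label{3d}
H=M,\qquad d\tau=0,\qquad \mathrm{Ric}_h=2dF\otimes dF+\tfrac12e^{-4F}\tau\otimes\tau-Wh.
\end{equation}

In our case $\mathcal A=Ad\phi$ and $h=\hat h+\Pi^2d\phi^2$, where $\hat h=e^{2K}(d\varpi^2+dz^2)$. We introduce a function $\psi$ and the equations
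\begin{subequations}\label{ell}
\begin{align}
&\nabla\cdot(\Pi\nabla F)+\tfrac12\Pi e^{-4F}|\nabla\psi|^2=\Pi e^{2K}M,\label{eF}\\
&\nabla\cdot(\Pi e^{-4F}\nabla\psi)=0,\label{ePsi}\\
&\triangle\Pi=\Pi e^{2K}W.\label{ePi}
\end{align}
\end{subequations}
With $\partial=\frac12(\partial_\varpi-i\partial_z)$ and $\bar\partial=\frac12(\partial_\varpi+i\partial_z)$, we put
\begin{align*}
S&=(\partial F)^2+\tfrac14e^{-4F}(\partial\psi)^2,&
N&=|\partial F|^2+\tfrac14e^{-4F}|\partial\psi|^2,\\
Q&=\partial^2\Pi-2\,\partial K\,\partial\Pi+2\Pi S,&
E&=\partial\bar\partial K+N-\tfrac18e^{2K}W.
\end{align*}
Note that $E$ is real.

\begin{Proposition}\label{Red}
Let $F,\psi,\Pi\in C^3(D)$ and $K\in C^2(D)$. Suppose that $\Pi=0$ on the axis, and that $\Pi>0$, \eqref{Euler}, \eqref{ell} and $Q=E=0$ hold for $\varpi>0$. Put
\begin{equation}\label{defA}
A=-\int_0^\varpi\Pi e^{-4F}\psi_z\,d\varpi'.
\end{equation}
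Then \eqref{EE} holds for $\varpi>0$.
\end{Proposition}

{\bf Proof.} By \eqref{ePsi} we have $A_z=\Pi e^{-4F}\psi_\varpi$. Therefore
$$\tau=e^{4F}\Pi^{-1}(A_\varpi dz-A_zd\varpi)=-d\psi.$$
Thus $d\tau=0$, and $H=M$ is \eqref{eF}. The Ricci tensor of the warped product $h$ is
$$\mathrm{Ric}_h=-\triangle K\,(d\varpi^2+dz^2)-\Pi^{-1}\mathrm{Hess}_{\hat h}\Pi-e^{-2K}\Pi\,\triangle\Pi\,d\phi^2$$
\cite[Corollary 7.43]{ON}, and
$$\mathrm{Hess}_{\hat h}\Pi(\partial,\partial)=\partial^2\Pi-2\,\partial K\,\partial\Pi,\qquad
\mathrm{Hess}_{\hat h}\Pi(\partial,\bar\partial)=\partial\bar\partial\Pi.$$
So in the last equation of \eqref{3d} the $\phi\phi$-component is \eqref{ePi}, and the $(\partial,\partial)$-component is $Q=0$. Given \eqref{ePi}, the $(\partial,\bar\partial)$-component is $E=0$. The remaining components are conjugate to these or trivial. $\square$\\

Suppose now that $\nabla\Pi\neq0$ on $D$. We \emph{define} $K$ by
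\begin{equation}\label{defK}
\begin{gathered}
J=4\int_0^\varpi\Pi\,\mathrm{Re}\frac S{\partial\Pi}\,d\varpi',\qquad
m=e^{-J}\Big(1+\int_0^\varpi e^JW\Pi\Pi_\varpi\,d\varpi'\Big),\\
e^{2K}=\frac{|\nabla\Pi|^2}m,
\end{gathered}
\end{equation}
provided that $m>0$. In other words, $m$ solves
\begin{equation}\label{ode}
m_\varpi+4m\Pi\,\mathrm{Re}\frac S{\partial\Pi}=W\Pi\Pi_\varpi,\qquad m(0,z)=1.
\end{equation}
The following lemma is the main point of the article.

\begin{Lemma}\label{Key}
Let $F,\psi,\Pi\in C^3(D)$, with $\nabla\Pi\neq0$ on $D$ and $\Pi=0$ on the axis. Let $K\in C^2(D)$ be given by \eqref{defK}. If \eqref{Euler} and \eqref{ell} hold for $\varpi>0$, then $Q=E=0$ for $\varpi>0$.
\end{Lemma}

{\bf Proof.} For real functions $\Gamma$ and $w$, the product rule gives
$$\bar\partial\big(\Gamma(\partial w)^2\big)=\tfrac12\,\partial w\,\nabla\cdot(\Gamma\nabla w)-|\partial w|^2\,\partial\Gamma.$$
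Taking $(\Gamma,w)=(\Pi,F)$ and $(\Pi e^{-4F},\psi)$, we get from \eqref{eF} and \eqref{ePsi}
\begin{align*}
\bar\partial\big(\Pi(\partial F)^2\big)&=\tfrac12\Pi e^{2K}M\,\partial F-\Pi e^{-4F}|\partial\psi|^2\partial F-|\partial F|^2\partial\Pi,\\
\tfrac14\bar\partial\big(\Pi e^{-4F}(\partial\psi)^2\big)&=\Pi e^{-4F}|\partial\psi|^2\partial F-\tfrac14e^{-4F}|\partial\psi|^2\partial\Pi.
\end{align*}
Adding these and using \eqref{dW}, we find
$$\bar\partial(\Pi S)=-\tfrac18\Pi e^{2K}\partial W-N\,\partial\Pi.$$
On the other hand, \eqref{ePi} gives
$$\bar\partial(\partial^2\Pi-2\,\partial K\,\partial\Pi)=\tfrac14e^{2K}\partial(\Pi W)-2\,\partial\Pi\,\partial\bar\partial K.$$
Together these yield
\begin{equation}\label{Bianchi}
\bar\partial Q=-2E\,\partial\Pi.
\end{equation}

Next we differentiate $m=4e^{-2K}\partial\Pi\,\bar\partial\Pi$ and use \eqref{ePi} again. The result is
\begin{equation}\label{mQ}
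\frac{mQ}{\partial\Pi}=\partial m+\frac{2m\Pi S}{\partial\Pi}-W\Pi\,\partial\Pi.
\end{equation}
The real part of the right-hand side vanishes by \eqref{ode}. Hence $Q=iq\,\partial\Pi/m$ with a real function $q$. On the axis we have $\Pi=0$ and $m_z=0$, so \eqref{mQ} gives $q(0,z)=0$. Now \eqref{Bianchi} reads
$$i(\bar\partial q+\ell q)=-2mE,\qquad \ell:=\frac m{\partial\Pi}\,\bar\partial\Big(\frac{\partial\Pi}m\Big)\in C^0(D).$$
Since $mE$ is real, the imaginary part of this equation is $q_\varpi+2(\mathrm{Re}\,\ell)q=0$. Therefore $q=0$, and then $Q=0$ and $E=0$. $\square$\\

It remains to solve \eqref{ell}, with $u$ and $K$ given by \eqref{Euler} and \eqref{defK}.

\section{Post-Newtonian approximation}

We take $\mathsf a$ as the unit of length, which changes none of $\lambda,\mathsf b,\Lambda$. Then $4\pi\mathsf G\rho_{\mathsf O}=u_{\mathsf O}$ and $\Omega^2/\mathsf c^2=\lambda\mathsf b/2$.

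Put $s=\mathsf A\rho^{\gamma-1}/\mathsf c^2$ and $\sigma=s(1+\Lambda(s))$. Since $P=\mathsf c^2\rho\sigma$ and $d\rho/\rho=\beta\,ds/s$, we have
$$\frac{d(u/\mathsf c^2)}{ds}=\frac{\sigma'+\beta(1+\Lambda)}{1+\sigma}.$$
This is smooth near $s=0$ and equals $\beta+1$ there, so $s$ is a smooth function of $u/\mathsf c^2$ near $0$. With $v=u/u_{\mathsf O}$ we obtain
\begin{equation}\label{eos}
\varrho:=\frac\rho{\rho_{\mathsf O}}=v_+^\beta\big(1+\Lambda_\rho(\lambda v)\big),\qquad
p:=\frac P{\rho_{\mathsf O}u_{\mathsf O}}=\frac{v_+^{\beta+1}}{\beta+1}\big(1+\Lambda_P(\lambda v)\big),
\end{equation}
where $\Lambda_\rho,\Lambda_P$ are smooth near $0$ and vanish at $0$. This proves \eqref{rho}. As functions of $(v,\lambda)$, $\varrho$ is of class $C^{1,\alpha}$ and $p$ is of class $C^{2,\alpha}$.

Our unknown is the triple $Z=(f,Y,X)$, in terms of which
\begin{equation}\label{var}
\begin{gathered}
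F=\lambda f,\qquad v=1+f(O)-f,\\
\psi=\frac{2\Omega}{\mathsf c}\chi,\quad\chi=z+\lambda Y,\qquad
\Pi=\varpi B,\quad B=1+\lambda^2X.
\end{gathered}
\end{equation}
Thus \eqref{Euler} and $u(O)=u_{\mathsf O}$ hold automatically. The function $K$ is computed from \eqref{defK}, where now
\begin{equation}\label{SW}
S=\lambda^2(\partial f)^2+\frac{\lambda\mathsf b}2e^{-4F}(\partial\chi)^2,\qquad W=4\lambda^2pe^{-2F}.
\end{equation}
Also $M=\lambda(\varrho+3\lambda p)e^{-2F}$. Writing $\triangle^{(n)}=\triangle+(n-2)\varpi^{-1}\partial_\varpi$, we see that \eqref{eF}, \eqref{ePsi}, \eqref{ePi} follow respectively from
\begin{equation}\label{Poisson}
\triangle^{(3)}\Big(f+\frac{\mathsf b}4\varpi^2\Big)=g_1,\qquad\triangle^{(3)}Y=g_2,\qquad\triangle^{(4)}X=g_3,
\end{equation}
where
\begin{align*}
g_1&=e^{2K-2F}(\varrho+3\lambda p)-\lambda^2B^{-1}\nabla X\cdot\nabla f+\mathsf b\big(1-e^{-4F}|\nabla\chi|^2\big),\\
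g_2&=(4\nabla f-\lambda B^{-1}\nabla X)\cdot\nabla\chi,\\
g_3&=4e^{2K-2F}pB.
\end{align*}
These sources involve only $Z$ and $\nabla Z$, and they make sense for small $\lambda,\mathsf b$ of either sign. At $\lambda=0$ we have $K=0$, and the sources depend on $f$ alone:
\begin{equation}\label{g0}
g_1=v_+^\beta,\qquad g_2=4f_z,\qquad g_3=\frac4{\beta+1}v_+^{\beta+1}.
\end{equation}

\section{Functional spaces}

\subsection{H\"older spaces and Newtonian potentials}

Let $\mathfrak C^k(L)$ and $\mathfrak C^{k,\alpha}(L)$ be the spaces of $C^k$ and $C^{k,\alpha}$ functions on the disk $\varpi^2+z^2\leq L^2$ which are even in $\varpi$. Such a function $g$ lifts to the function $g^\flat(x,z)=g(|x|,z)$, $x\in\mathbb R^{n-1}$, on the ball of radius $L$ in $\mathbb R^n$. Under this lift $\triangle^{(n)}$ becomes the Laplacian.

For $k\leq2$ the $C^{k,\alpha}$-norms of $g$ and $g^\flat$ are equivalent. Indeed, with $e=x/|x|$,
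$$\partial_ig^\flat=g_\varpi e_i,\qquad
\partial_i\partial_jg^\flat=\frac{g_\varpi}\varpi\delta_{ij}+\Big(g_{\varpi\varpi}-\frac{g_\varpi}\varpi\Big)e_ie_j,\qquad
\frac{g_\varpi}\varpi=\int_0^1g_{\varpi\varpi}(s\varpi,z)\,ds,$$
and multiplication by $e_i$ is bounded on the $C^{0,\alpha}$ functions that vanish on the axis. Note also that $\int_0^\varpi g\,d\varpi'=\varpi\int_0^1g(s\varpi,z)\,ds$ is a bounded operation on $C^k$ and on $C^{k,\alpha}$ of each such disk.

Fix $L>\Xi_0$. For $n=3,4$ define $\mathcal K^{(n)}$ on $\mathfrak C^0(L)$ by
$$(\mathcal K^{(n)}g)^\flat(\xi)=\frac1{4\pi^{n-2}}\int_{|\xi'|<L}\frac{g^\flat(\xi')}{|\xi-\xi'|^{n-2}}\,d\xi',\qquad\xi\in\mathbb R^n.$$
It preserves the parity in $z$. Classical potential theory \cite[Chapters 4 and 9]{GT} gives the following.

\begin{Proposition}\label{Pot}
i) $\mathcal K^{(n)}$ is bounded from $\mathfrak C^0(L)$ to $\mathfrak C^{1,\alpha}(L)$, and hence compact from $\mathfrak C^0(L)$ to $\mathfrak C^1(L)$.

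ii) Let $k\in\{0,1\}$ and $L''<L'\leq L$. If $g\in\mathfrak C^0(L)\cap\mathfrak C^{k,\alpha}(L')$, then $\triangle^{(n)}\mathcal K^{(n)}g=-g$ for $r<L'$, and
$$\|\mathcal K^{(n)}g;\mathfrak C^{k+2,\alpha}(L'')\|\leq C\big(\|g;\mathfrak C^0(L)\|+\|g;\mathfrak C^{k,\alpha}(L')\|\big).$$
\end{Proposition}

\subsection{The linearized Lane-Emden equation}

The next lemma is known \cite{JM2}, and comparison with $\theta'$ is the classical way to prove it. We include a proof for completeness. Put $V=\beta\theta_+^{\beta-1}$.

\begin{Lemma}\label{Ker}
If $\eta\in\mathfrak C^1(L)$ is even in $z$ and $\eta=\mathcal K^{(3)}[V(\eta-\eta(O))]$, then $\eta=0$.
\end{Lemma}

{\bf Proof.} The integral extends $\eta$ to a bounded $C^2$ function on $\mathbb R^3$, and $\nabla\eta(O)=0$ by symmetry. The Legendre coefficients $\eta_l(r)=\int_{-1}^1(\eta-\eta(O))P_l(\zeta)\,d\zeta$ are therefore bounded, are $O(r^2)$ at $0$, and vanish for odd $l$. They satisfy
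\begin{equation}\label{Leg}
(r^2\eta_l')'+\big(r^2V-l(l+1)\big)\eta_l=0.
\end{equation}
For $l=0$ we get $\eta_0(r)=-\int_0^rs^{-2}\int_0^st^2V\eta_0\,dt\,ds$, so $\eta_0=0$ by Gronwall's inequality.

Let $l\geq2$. For $r>\xi_1$ we have $V=0$, so the bounded solution $\eta_l$ is a multiple of $r^{-l-1}$. The function $\vartheta=-\theta'$ is positive and solves \eqref{Leg} with $l=1$. It behaves like $r/3$ at $0$, and is a multiple of $r^{-2}$ for $r>\xi_1$. Hence $w=\eta_l/\vartheta$ tends to $0$ as $r\to0$ and as $r\to\infty$, and
$$(r^2\vartheta^2w')'=\big(l(l+1)-2\big)\vartheta^2w.$$
This equation excludes a positive maximum and a negative minimum, so $w=0$.

Thus $\eta$ is constant, and the integral equation gives $\eta=0$. $\square$

\section{Existence of solutions}

Let $\mathfrak X$ be the Banach space of triples $Z=(f,Y,X)\in\mathfrak C^1(L)^3$ with $f,X$ even and $Y$ odd in $z$. In place of \eqref{Poisson} we solve
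\begin{equation}\label{FP}
Z=\mathcal F(Z;\lambda,\mathsf b):=-\Big(\frac{\mathsf b}4\varpi^2+\mathcal K^{(3)}g_1,\ \mathcal K^{(3)}g_2,\ \mathcal K^{(4)}g_3\Big).
\end{equation}

For $\lambda=\mathsf b=0$ take $f_0=-\mathcal K^{(3)}\theta_+^\beta$. Then $1+f_0(O)-f_0=\theta$, since the difference is radial, harmonic and zero at $O$. By \eqref{g0}, the other two components of \eqref{FP} then determine a solution $Z_0=(f_0,Y_0,X_0)$.

\begin{Proposition}\label{IFT}
For $(\lambda,\mathsf b)$ near $(0,0)$, equation \eqref{FP} has exactly one solution $Z(\lambda,\mathsf b)\in\mathfrak X$ near $Z_0$. It depends on $(\lambda,\mathsf b)$ in a $C^1$ manner.
\end{Proposition}

{\bf Proof.} Near $(Z_0;0,0)$ the functions $B$, $2\,\partial\Pi$ and $m$ are uniformly close to $1$, so $\mathcal F$ is defined. Each of the reflections $\varpi\mapsto-\varpi$ and $z\mapsto-z$ conjugates both $S$ and $\partial\Pi$. Hence $K$ is even in both variables, and $\mathcal F$ takes values in $\mathfrak X$.

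The sources $g_j\in\mathfrak C^0(L)$ are built from $Z,\nabla Z,f(O),\lambda,\mathsf b$ by substitution into $C^1$ functions and by integration in $\varpi$. Substitution into a $C^1$ function is a $C^1$ map for the supremum norm. So, by Proposition \ref{Pot} i), $\mathcal F$ is of class $C^1$ and $D_Z\mathcal F$ is compact.

Let $(\eta,\eta_2,\eta_3)$ be in the kernel of $I-D_Z\mathcal F(Z_0;0,0)$. By \eqref{g0}, $\eta$ satisfies the equation of Lemma \ref{Ker}, so $\eta=0$. Since $\mathcal F(\cdot\,;0,0)$ depends only on $f$, we also get $\eta_2=\eta_3=0$. By the Fredholm alternative the operator is invertible, and the implicit function theorem applies. $\square$\\

From now on $(\lambda,\mathsf b)$ stays in a small closed neighborhood of $(0,0)$, on which all bounds are uniform.

Let $f_{\mathsf N}$ be the first component of $Z(0,\mathsf b)$. The function $1+f_{\mathsf N}(O)-f_{\mathsf N}$ is close to $\theta$, hence negative for $r\geq2\xi_1$, and it solves \eqref{IE}. So it is $\Theta$, and
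\begin{equation}\label{fN}
f_{\mathsf N}=-\frac{\mathsf b}4\varpi^2-\mathcal K^{(3)}\Theta_+^\beta=\frac1{u_{\mathsf O}}\Big(-\frac{\Omega^2}2\varpi^2+\Phi_{\mathsf N}\Big).
\end{equation}
By Proposition \ref{IFT}, $f-f_{\mathsf N}$ and $v-\Theta$ are $O(\lambda)$ in $\mathfrak C^1(L)$.

\begin{Proposition}\label{Reg}
The solution $Z$ is bounded in $\mathfrak C^{3,\alpha}(\Xi_0)$ and satisfies \eqref{Poisson}. In $\mathfrak C^{2,\alpha}(\Xi_0)$ we have
$$K=-\frac{\lambda\mathsf b}4\varpi^2+O(\lambda^2),\qquad f=f_{\mathsf N}+O(\lambda).$$
\end{Proposition}

{\bf Proof.} Suppose that $Z$ is bounded in $\mathfrak C^{k+1,\alpha}(L')$, where $k\leq2$ and $L'\leq L$. Then \eqref{var} and \eqref{SW} give, in $C^{k,\alpha}$,
$$\partial\Pi=\frac12+O(\lambda^2),\qquad S=-\frac{\lambda\mathsf b}8+O(\lambda^2),\qquad W=O(\lambda^2).$$
By \eqref{defK} it follows that $J=-\frac12\lambda\mathsf b\varpi^2+O(\lambda^2)$ and
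\begin{equation}\label{Kexp}
K=\frac J2+O(\lambda^2)=-\frac{\lambda\mathsf b}4\varpi^2+O(\lambda^2)\quad\mbox{in }\mathfrak C^{k,\alpha}(L').
\end{equation}
If $k\leq1$, the $g_j$ are therefore bounded in $\mathfrak C^{k,\alpha}(L')$. Proposition \ref{Pot} ii) then gives \eqref{Poisson} and bounds $Z$ in $\mathfrak C^{k+2,\alpha}(L'')$ for $L''<L'$. By Proposition \ref{Pot} i) we may start with $k=0$ and $L'=L$. Two steps give the bound in $\mathfrak C^{3,\alpha}(\Xi_0)$, and \eqref{Kexp} with $k=2$ is the estimate for $K$.

Finally, \eqref{Kexp} with $k=0$ shows that $g_1=v_+^\beta+O(\lambda)$ in $\mathfrak C^{0,\alpha}(L)$. In the same space,
$$v_+^\beta-\Theta_+^\beta=(v-\Theta)\int_0^1\beta\big(\Theta+s(v-\Theta)\big)_+^{\beta-1}ds=O(\lambda),$$
because $\alpha<\beta-1$. Now apply Proposition \ref{Pot} ii) to $f-f_{\mathsf N}=-\mathcal K^{(3)}(g_1-\Theta_+^\beta)$. $\square$\\

{\bf Proof of Theorem \ref{Main}, apart from \eqref{rad}.} Let $\lambda>0$ and $\mathsf b\geq0$. By Proposition \ref{Reg}, the functions \eqref{var} satisfy the hypotheses of Lemma \ref{Key} on $r<\Xi_0$. So, by Proposition \ref{Red}, they solve \eqref{EE} for $\varpi>0$.

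The estimates \eqref{est} for $F,K,\Pi,u$ follow from \eqref{var}, \eqref{fN} and Proposition \ref{Reg}. For $A$, formula \eqref{defA} gives
$$A=-\frac\Omega{\mathsf c}\varpi^2\int_0^12s\,(Be^{-4F}\chi_z)(s\varpi,z)\,ds=-\frac\Omega{\mathsf c}\varpi^2\big(1+O(\lambda)\big).$$

It remains to examine the axis. In the Cartesian coordinates associated with $(\varpi,\phi,z)$,
\begin{gather*}
Ad\phi=\frac A{\varpi^2}(xdy-ydx),\\
h=B^2(dx^2+dy^2)+e^{2K}dz^2+\kappa\,d\varpi^2,\qquad\kappa:=e^{2K}-B^2.
\end{gather*}
By \S4.1, all terms except possibly $\kappa\,d\varpi^2$ are of class $C^2$. Since $m=1$ on the axis and $\kappa$ is even in $\varpi$, both $\kappa$ and $\nabla\kappa$ vanish on the axis. Given a point of the axis, we can thus write $\kappa=\kappa_0\varpi^2+\tilde\kappa$, where $\kappa_0$ is a constant and $\nabla^2\tilde\kappa=0$ at that point. The tensor $\varpi^2d\varpi^2=(xdx+ydy)^2$ is smooth. The Cartesian derivatives of $\tilde\kappa\,d\varpi^2$ of order $j\leq2$ are bounded by
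$$C\varpi^{2-j}\sup_{0\leq s\leq\varpi}|\nabla^2\tilde\kappa(s,z)|,$$
which tends to $0$ at the given point. So the metric extends across the axis in the class $C^2$, and \eqref{EE} holds there by continuity. $\square$

\section{Physical vacuum boundary}

We complete the proof of Theorem \ref{Main}. As $(\lambda,\mathsf b)\to(0,0)$, the function $v$ tends to $\theta$ in $\mathfrak C^1(\Xi_0)$ and stays bounded in $\mathfrak C^{2,\alpha}(\Xi_0)$. So it tends to $\theta$ in $\mathfrak C^2(\Xi_0)$. Since $\nabla v(O)=0$, the quotient $v_r/r$ tends uniformly to $\theta'/r$, which has a negative upper bound on $(0,\Xi_0]$. Thus, for small $\varepsilon_0$ and $\delta$, there is $c_0>0$ such that
\begin{equation}\label{mono}
v_r\leq-c_0r\qquad\mbox{for }0<r\leq\Xi_0.
\end{equation}

We may also assume that $v>0$ on $r=\xi_1/2$ and $v<0$ on $r=2\xi_1$. Hence $v$ has exactly one zero $r=R(\zeta)\in(\xi_1/2,2\xi_1)$ on each ray. It is continuous in $\zeta$, and $\{\rho>0\}=\{r<R(\zeta)\}$. For $\lambda=0$ this zero is $\Xi_1(\zeta)$. By \eqref{mono} and the mean value theorem,
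$$\frac{c_0\xi_1}2\,|R(\zeta)-\Xi_1(\zeta)|\leq|v(\Xi_1(\zeta),\zeta)|\leq\|v-\Theta;\mathfrak C^0(\Xi_0)\|\leq C\lambda.$$
This is \eqref{rad}, and the theorem is proved. $\square$\\

By \eqref{mono}, the surface of the star is a regular level set of $u$. Since $dP/d\rho=(\gamma-1)u(1+O(u/\mathsf c^2))$, the outer normal derivative of $dP/d\rho$ is finite and strictly negative there. So the surface is a physical vacuum boundary, as in \cite[\S6]{M}.

\section{Discussion}

In \S5 the smallness of $\mathsf b$ served only to provide a nondegenerate Newtonian star. Let $\Theta$ be any symmetric solution of \eqref{IE} which is negative on $r=\Xi_0$, and for which the conclusion of Lemma \ref{Ker} holds with $V=\beta\Theta_+^{\beta-1}$. Extend $\Theta$ by \eqref{IE} to a slightly larger ball of radius $L$. The argument of \S5, started from $(0,\mathsf b)$, then gives a solution satisfying \eqref{est} and \eqref{rho} for small $\lambda$.

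The estimates \eqref{est} imply
$$e^{2F}\Big(1-\frac\Omega{\mathsf c}A\Big)^2-e^{-2F}\frac{\Omega^2}{\mathsf c^2}\Pi^2=1+O(\lambda)>0,$$
which is condition (B1) of \cite{M}. Thus the Killing field of the non-rotating frame is timelike on $\mathfrak D$, and the metric has the form \eqref{metric} in that frame as well.

Like the theorem of \cite{M}, our result is confined to a bounded domain. The corotating Killing field of an asymptotically flat rotating star is spacelike far from the axis, so the potentials used here cannot be global. For solutions on the whole space we refer to \cite{H} and \cite{M2}.

\end{document}
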